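\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\let\e=\varepsilon
\let\vp=\varphi
\let\ol=\overline
\let\mc=\mathcal
\def\II{\mathrm{II}}
\def\Tr{\operatorname{Tr}}
\def\dv{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\MP{\hbox{\bf MP}}

\title{\bf Closed minimal hypersurfaces and failure of the Maximum Principle in manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq3$ we construct a simple Riemannian manifold that contains an embedded, strictly stable, minimal sphere of dimension $n-1$. Simple manifolds without strictly convex foliations were found very recently. Ours do not even have a strictly mean convex foliation, and the Maximum Principle fails on them for every truncated Laplacian other than the Laplacian itself. Such a sphere can be created in any simple manifold by a change of the metric that is supported near the boundary and small in $C^{0,\alpha}$, $\alpha<1$. It also occurs in closed manifolds with Anosov geodesic flow.
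\end{abstract}

\section{Introduction}

How much convexity does the absence of conjugate points force on a Riemannian manifold? We prove that, from dimension three on, it does not force even mean convexity: a ball in which any two points are joined by exactly one geodesic may contain a closed minimal hypersurface.
\medskip

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n$ with boundary. Geodesics have unit speed. For a hypersurface with unit normal $\nu$ we set $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\Tr\II$. On the boundary of a domain, $\nu$ points outwards. The hypersurface is strictly convex if $\II>0$, strictly mean convex if $H>0$, and minimal if $H=0$. A closed minimal hypersurface is \emph{strictly stable} if the second variation of area is positive definite on normal fields.

\begin{definition}
The manifold $(M,g)$ is \emph{simple} if it is simply connected, its boundary is strictly convex, and no geodesic segment in $M$ has conjugate points.
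\end{definition}

A simple manifold is diffeomorphic to a ball, its exponential maps are diffeomorphisms onto $M$, and its geodesics have bounded length \cite[Section 3.8]{PSU}.

Convexity can be graded by means of the truncated Laplacians
$$F_k[u]:=-\mc P_k(\nabla^2u),\qquad k=1,\dots,n,$$
where $\mc P_k$ is the sum of the $k$ largest eigenvalues. These operators are degenerate elliptic for $k<n$. A function $u\in C^2$ is \emph{$k$-convex} if $F_k[-u]\geq0$, that is, if its Hessian has nonnegative trace on every $k$-plane (see \cite{HL}). The condition weakens as $k$ grows. For $k=1$ it is convexity, for $k=n-1$ it makes regular level sets mean convex, and for $k=n$ it is subharmonicity.

Let $\Omega$ be a domain whose closure lies in the interior of $M$. We say that $F_k$ satisfies the Maximum Principle (\MP) in $\Omega$ if $u\leq0$ for every upper semicontinuous $u$ on $\ol\Omega$ that satisfies $F_k[u]\leq0$ in the viscosity sense, both in $\Omega$ and at the boundary points where $u>0$. Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite{BCPR} showed that, for a large class of degenerate elliptic operators, \MP\ is equivalent to the positivity of the following variant of the principal eigenvalue of \cite{BNV}.

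\begin{definition}
The number $\mu_1(F_k,\Omega)$ is the supremum of the $\lambda\in\R$ for which $F_k[\phi]\geq\lambda\phi$ has a positive lower semicontinuous viscosity solution $\phi$ in some open set containing $\ol\Omega$.
\end{definition}

A strictly $k$-convex function on $M$ gives $\mu_1(F_k,\Omega)>0$. In particular, $\mu_1(F_k,\Omega)>0$ for all $k$ in Euclidean space, as noted in \cite{BCPR}, and in simple manifolds without focal points. For $k=n$ the inequality always holds. We ask for which $k$ it holds on all simple manifolds.
\medskip

The case $k=1$ comes from inverse problems. Michel \cite{Michel} conjectured that a simple metric is determined by the distances between boundary points. This was proved for $n=2$ by Pestov and Uhlmann \cite{PU}. For $n\geq3$ it was proved by Stefanov, Uhlmann and Vasy \cite{SUV} when $M$ carries a strictly convex function or a strictly convex foliation. Simple surfaces always carry such a function \cite{BGL}. Whether this is so in higher dimension was open until a few weeks ago, when Amar \cite{Amar}, Jia \cite{Jia} and Lam \cite{Lam} gave counterexamples. Amar's obstruction is a closed hypersurface with a concave direction at each point, and Jia's is a geodesic network. Lam uses a closed minimal submanifold based on the Veronese embedding, together with the fact that such submanifolds exclude strictly convex functions \cite[Lemma 2.1]{PSUZ}.

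The case $k=n-1$ is the one in which a counterexample says most, since it rules out all smaller $k$ as well. One concave direction, a network, or a minimal submanifold of higher codimension does not exclude mean convexity. The relevant obstruction is a closed minimal \emph{hypersurface} (see Gromov \cite{Gromov}). To our knowledge, it was not known in any dimension $n\geq3$ whether a simple manifold can contain one. This is the problem that we settle.

\subsection{Hypotheses and main result}

We start from a manifold $(M,g_0)$ that just fails to be simple. Write $S=\partial M$ and let $h$ be the metric induced on $S$. We assume the following.
\begin{itemize}
\item[(H1)] $M$ is diffeomorphic to the closed ball of dimension $n\geq3$.
\item[(H2)] A collar of $S$ is isometric to $\big([-t_0,0]\times S,\ dt^2+f(t)^2h\big)$, where $f$ is smooth and positive, $f(0)=1$, $f'(0)=0$ and $f''(0)=-1$.
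\item[(H3)] Geodesic segments contained in $M\setminus S$ have no conjugate points.
\item[(H4)] Geodesic segments of $(S,h)$ of length less than $\pi$ have no conjugate points.
\end{itemize}
The unit hemisphere satisfies these hypotheses, with $f=\cos$. For small $\e>0$ we set
$$M_\e:=M\setminus\{t>-\e\},\qquad L_\e:=\{-3\e\leq t\leq-\e\}.$$

\begin{theorem}\label{thm:main}
Assume (H1)--(H4). There is $C_0$ such that, for all small $\e>0$, the ball $M_\e$ carries a smooth metric $g_\e$ with the following properties:
\begin{itemize}
\item[{\em(i)}] $g_\e=g_0$ outside $L_\e$, $\|g_\e-g_0\|_{C^1}\leq C_0\e$, and the sectional curvatures of $g_\e$ lie in $[-C_0,C_0]$;
\item[{\em(ii)}] $(M_\e,g_\e)$ is simple;
\item[{\em(iii)}] the interior of $L_\e$ contains a strictly stable minimal hypersurface of $g_\e$, which is a smooth graph over $S$.
\end{itemize}
In particular, for every $n\geq3$ there is a simple $n$-manifold containing an embedded, strictly stable, minimal $(n-1)$-sphere.
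\end{theorem}

By Proposition \ref{pro:cons} below, $k=n$ is therefore the only value for which $F_k$ satisfies \MP\ on all simple $n$-manifolds, $n\geq3$. The bound on the dimension is sharp, because a simple surface has no closed geodesic. Theorem \ref{thm:dense} shows that the examples are dense among simple metrics in $C^{0,\alpha}$, for every $\alpha<1$.

Proposition \ref{pro:cons}(i) follows the main idea of \cite{BCPR}, although it does not invoke their theorem. That idea is that positive supersolutions must live on a domain strictly larger than the one under study, and that what obstructs them is a subsolution which may be concentrated on a thin set. Here the thin set is the minimal hypersurface. Supersolutions on a larger domain also appear in the proof of Theorem \ref{thm:main}, where they are those of the Jacobi equation. Because they extend across the discarded strip $M\setminus M_\e$, they survive a perturbation in $L_\e$ whose curvature is not small at all (Lemmas \ref{lem:ode} and \ref{lem:prolong}).

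The perturbation rests on the effective force felt by a particle in a rapidly oscillating field, as in Kapitza's pendulum \cite[\S30]{LL}. We add to the second fundamental form of the slices $\{t=\text{const}\}$ a large oscillating \emph{traceless} tensor. The mean curvature ignores it, but geodesics feel its effective force. A second term cancels that force, and this term does change the mean curvature. The oscillations are of the kind used in convex integration \cite{Nash,DS}. Spherical caps were used to build manifolds without conjugate points by Gulliver \cite{Gulliver}, and the remark that simplicity is an integrated condition, which leaves room for cancellation, is also used in \cite{Amar}.

\subsection{Examples}

We list some settings to which the result applies.
\medskip

\noindent{\em Open sets of simple metrics}

Simplicity is an open condition, and a strictly stable minimal hypersurface persists under small smooth changes of the metric, by the implicit function theorem. The examples thus fill a nonempty open set in the $C^\infty$ topology. Some of them are real analytic.
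\medskip

\noindent{\em Anosov manifolds}

Chen, Erchenko and Gogolev \cite[Theorem A]{CEG} proved the following. A compact manifold without conjugate points, whose boundary components are strictly convex spheres and whose trapped set is hyperbolic or empty, embeds isometrically in a closed manifold of the same dimension with Anosov geodesic flow. Hence, \emph{for every $n\geq3$, there is a closed Anosov $n$-manifold in which a strictly stable minimal sphere bounds a ball}. Anosov manifolds have no conjugate points \cite{Klingenberg}. The universal cover is thus a complete metric on $\R^n$ without conjugate points which has infinitely many disjoint closed minimal hypersurfaces.
\medskip

\noindent{\em Harmonic maps}

A conformal parametrization of a minimal $2$-sphere is harmonic. So there are nonconstant harmonic maps from $S^2$ into simple $3$-manifolds and into closed Anosov $3$-manifolds.
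\medskip

\noindent{\em Foliations by minimal discs}

Foliations by minimal surfaces are used to recover a metric from areas \cite{ABN,ALLS}. Simplicity does not provide them. Indeed, suppose that $M$ contains a closed connected minimal hypersurface $\Sigma$ and that a function without critical points has minimal level sets. The strong maximum principle, applied where the function is largest on $\Sigma$, shows that $\Sigma$ lies in a level set. That level set is not a disc.

\section{Exploring weaker notions of convexity}

We first describe what a stable minimal hypersurface rules out.

\begin{proposition}\label{pro:cons}
Let $\Sigma$ be a closed, connected, strictly stable minimal hypersurface bounding a domain $D$ in the interior of $M$, and let $1\leq k\leq n-1$.
\begin{itemize}
\item[{\em(i)}] If $\Sigma\subset\ol\Omega$, then $F_k$ does not satisfy \MP\ in $\Omega$, and $\mu_1(F_k,\Omega)=0$.
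\item[{\em(ii)}] Every $k$-convex function in $C^2(M)$ is constant on $D$.
\item[{\em(iii)}] Let $v\in C^\infty(M)$ and $T\in\R$. Suppose that on $\{v>T\}$ we have $dv\neq0$ and the level sets of $v$ are strictly mean convex for the normal $\nabla v/|\nabla v|$. Then $\{v>T\}$ does not meet $\ol D$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the inequality $\mc P_k\geq\frac k{n-1}\mc P_{n-1}$ and the identity
\begin{equation}\label{eq:trace}
\Delta_\Gamma u=\Tr_{T\Gamma}\nabla^2u-H\,\partial_\nu u,
\end{equation}
valid on any hypersurface $\Gamma$.

(i) Let $\vp$ touch the indicator function of $\Sigma$ from above at $x$. If $x\in\Sigma$, then $\vp|_\Sigma$ has a minimum at $x$, so $\Tr_{T\Sigma}\nabla^2\vp(x)\geq0$ by \eqref{eq:trace}. If $x\in\Omega\setminus\Sigma$, then $\nabla^2\vp(x)\geq0$. In both cases $F_k[\vp](x)\leq0$, so the indicator function violates \MP.

Constants show that $\mu_1\geq0$. Let $\phi>0$ satisfy $F_k[\phi]\geq\lambda\phi$ near $\ol\Omega$. Let $\tau$ be the signed distance to $\Sigma$, and let $x_j$ minimize $\phi+j\tau^2$ over a small closed tubular neighbourhood of $\Sigma$. Lower semicontinuity gives $j\tau(x_j)^2\to0$. The trace of $\nabla^2(-j\tau^2)$ on $\ker d\tau$ equals $-2j\tau\Delta\tau$, and $|\Delta\tau|\leq C|\tau|$ because $\Sigma$ is minimal. Hence, for large $j$,
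$$\lambda\phi(x_j)\leq F_k[-j\tau^2](x_j)\leq2Cj\tau(x_j)^2\to0.$$
As $\phi(x_j)$ is bounded away from zero, $\lambda\leq0$.

(ii) Move $\Sigma$ slightly inwards along the positive first eigenfunction of its Jacobi operator. By strict stability, this gives domains $D'$ exhausting $D$ whose boundaries have $H<0$. A $k$-convex function $u$ is $(n-1)$-convex and subharmonic. If it is not constant on $D'$, Hopf's lemma gives $\partial_\nu u>0$ at a maximum point on $\partial D'$. Then $\Delta_{\partial D'}u>0$ at that point by \eqref{eq:trace}, which is absurd.

(iii) If $\max_{\ol D}v>T$, the maximum is attained at a point of $\Sigma$, where $\Sigma$ is tangent to a level set. Mean convexity gives $\Tr_{T\Sigma}\nabla^2v>0$ there, and \eqref{eq:trace} is contradicted again.
\end{proof}

It is natural to look for examples among metrics whose geodesic spheres are homogeneous. The next result shows that this cannot succeed.

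\begin{proposition}\label{pro:sym}
Let $(M,g)$ be simple. Suppose that a compact Lie group $G$ acts isometrically, fixes an interior point $o$, and is transitive on the unit sphere of $T_oM$. Then the geodesic spheres about $o$ are strictly mean convex, and $M$ contains no closed minimal hypersurface.
\end{proposition}

\begin{proof}
Fix a unit vector $v\in T_oM$ and an $\mathrm{Ad}$-invariant scalar product $Q$ on the Lie algebra of $G$. Let $X^*$ be the Killing field of $X$, and define symmetric operators $P_r$ by $Q(P_rX,X)=|X^*|^2(\exp_orv)$. They vanish on the Lie algebra of the stabilizer of $v$ and, for $r>0$, are positive definite on its orthogonal complement $\mathfrak m$. Their eigenvalues on $\mathfrak m$ can be arranged as $C^1$ functions $\lambda_i(r)$, and for each $r$ we have $\lambda_i'(r)=Q(P_r'X,X)$ for some unit eigenvector $X\in\mathfrak m$ of $P_r$ \cite[Theorems II.5.4 and II.6.8]{Kato}.

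Suppose that $\lambda_i'(r)=0$. At $\exp_orv$, the radial derivative of $|X^*|^2$ is zero. Its derivative along any $Y^*$ is $\pm2Q(P_rX,[Y,X])=\pm2\lambda_iQ(X,[Y,X])=0$. The orbit of $X^*$ through this critical point is a geodesic of infinite length, which is impossible. So $\lambda_i'$ never vanishes. It is positive because $\lambda_i(r)\to0$ as $r\to0$, and therefore $H=\frac12\sum_i\lambda_i'/\lambda_i>0$. The last assertion follows from \eqref{eq:trace} at a point of the hypersurface farthest from $o$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix once and for all a function
$$A\in C_c^\infty((-3,-1)),\qquad A(y)=y+1\quad\text{for }-\tfrac52\leq y\leq-\tfrac32,$$
extended by zero to $\R$. Dots denote derivatives in the parameter $s$ of a curve. We start with the equation that will govern the rescaled height $y=t/\e$ of a geodesic almost tangent to $S$. In the lemma, only the primitive of $m$ has to be small.

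\begin{lemma}\label{lem:ode}
There is $\eta>0$, depending only on $A$, with the following property. Let $l>0$, let $m\in C^\infty([0,l])$ satisfy $|\int_0^sm|\leq\eta$ for $s\in[0,l]$, and let $y:[0,l]\to(-\infty,-1]$ solve
\begin{equation}\label{eq:ode}
\ddot y=-y+(AA')(y)\,m^2+A(y)\,\dot m.
\end{equation}
Then $l<\pi$, and the only solution of
\begin{equation}\label{eq:lin}
\ddot\xi=\big[-1+(AA')'(y)\,m^2+A'(y)\,\dot m\big]\xi,\qquad\xi(0)=\xi(l)=0,
\end{equation}
is $\xi\equiv0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} is the Euler--Lagrange equation of $\frac12(\dot y-A(y)m)^2-\frac12y^2$. Let $\Phi_\theta$ be the flow of $A(y)\partial_y$. It is the identity outside $\supp A$, so it preserves $(-\infty,-1]$. Put $\theta(s)=\int_0^sm$ and $y=\Phi_{\theta(s)}(z)$. Then $z\leq-1$ and $\dot y-A(y)m=\Phi_\theta'(z)\dot z$. The Lagrangian becomes $\frac12\dot z^2/\beta-V$, where
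$$\beta(z,\theta):=\Phi_\theta'(z)^{-2},\qquad V(z,\theta):=\tfrac12\Phi_\theta(z)^2.$$
Thus \eqref{eq:ode} is equivalent to
$$\dot z=\beta p,\qquad\dot p=-\tfrac12\beta_zp^2-V_z.$$
The equation in \eqref{eq:lin} is the linearization of \eqref{eq:ode}. With $\xi=\Phi_\theta'(z)\zeta$, it is therefore equivalent to
$$\dot\zeta=\beta_zp\,\zeta+\beta\varpi,\qquad\dot\varpi=-\big(\tfrac12\beta_{zz}p^2+V_{zz}\big)\zeta-\beta_zp\,\varpi.$$

We use the function $\psi(z)=\sqrt{z^2-1/4}$, which is positive on the larger half-line $z<-1/2$. Its logarithmic derivative $q=z/(z^2-1/4)$ satisfies
\begin{equation}\label{eq:strict}
q'+q^2=-\frac1{4\psi^4}<0,\qquad1-zq=-\frac1{4\psi^2}<0.
\end{equation}
Set $w=q(z)p$ and $E:=\dot w+\beta w^2+2\beta_zpw+\frac12\beta_{zz}p^2+V_{zz}$. Since $\dot w=\beta q'p^2-q(\frac12\beta_zp^2+V_z)$, we find
\begin{align*}
\dot w+w^2+1&=p^2\big[\beta q'+q^2-\tfrac12\beta_zq\big]+\big[1-qV_z\big],\\
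E&=p^2\big[\beta(q'+q^2)+\tfrac32\beta_zq+\tfrac12\beta_{zz}\big]+\big[V_{zz}-qV_z\big].
\end{align*}
The four brackets are continuous functions of $(z,\theta)$. If $\theta=0$ or $z\leq-3$, they reduce to the expressions in \eqref{eq:strict}. By compactness of $[-3,-1]$, there is $\eta>0$ such that all four are negative for $z\leq-1$ and $|\theta|\leq\eta$.

The first identity now gives $\frac d{ds}\arctan w<-1$, whence $l<\pi$. The second gives $E<0$. Moreover,
$$\frac d{ds}\big(\zeta\varpi-w\zeta^2\big)=\beta(\varpi-w\zeta)^2-E\zeta^2.$$
If $\zeta(0)=\zeta(l)=0$, integration over $[0,l]$ yields $\zeta\equiv0$.
\end{proof}

The function $m$ will be a $1$-form on $S$ evaluated along a geodesic. We identify vectors and covectors on $S$ by means of $h$.

\begin{lemma}\label{lem:sigma}
There is a smooth $1$-form $\sigma$ on $S$ such that:
\begin{itemize}
\item[{\em(a)}] $\dv\sigma=0$;
\item[{\em(b)}] $|\int_0^l\sigma(\dot x)\,ds|\leq\eta$ for every geodesic $x:[0,l]\to S$ with $l\leq\pi$;
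\item[{\em(c)}] the operator $\mc L:=-\Delta_h+|\sigma|^2-(n-1)$ is positive definite, and the solution of $\mc Lu_0=-|\sigma|^2$ satisfies $|u_0+2|<1/2$ on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Near any point of $S$, the squared distance from a different, nearby point has positive definite Hessian and nonzero gradient. Since $\dim S\geq2$, there is locally a unit vector field orthogonal to that gradient. We can thus cover $S$ by finitely many small balls $O_i$ and find smooth $\vp_i$ and $e_i$ near $\ol O_i$ with
$$\nabla^2\vp_i>0,\qquad\nabla\vp_i\neq0,\qquad|e_i|=1,\qquad e_i\perp\nabla\vp_i.$$
After multiplying the $\vp_i$ by positive constants, $\min_{\ol O_{i+1}}|\nabla\vp_{i+1}|>\max_{\ol O_i}|\nabla\vp_i|$. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i^2=2\cdot2(n-1)$, and define, for $\omega\geq1$,
$$T_i:=\frac{\chi_i}{|\nabla\vp_i|^2}\big(\nabla\vp_i\otimes e_i-e_i\otimes\nabla\vp_i\big),\qquad
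\sigma_\omega^b:=\frac1\omega\sum_i\nabla_a\big(\sin(\omega\vp_i)\,T_i^{ab}\big).$$
We show that $\sigma=\sigma_\omega$ works for large $\omega$. It is the codifferential of a $2$-form, which gives (a). Also, uniformly on $S$,
\begin{equation}\label{eq:sigma}
\sigma_\omega=\sum_i\chi_i\cos(\omega\vp_i)\,e_i+O(1/\omega).
\end{equation}

Let $x$ be a geodesic of length at most $\pi$. The number of components of $x^{-1}(O_i)$ that meet $x^{-1}(\supp\chi_i)$ is bounded independently of $x$, because $\supp\chi_i$ is at positive distance from $S\setminus O_i$. On each of them, $(\vp_i\circ x)''$ has a uniform positive lower bound, and $\chi_i\langle e_i,\dot x\rangle$ is uniformly bounded in $C^1$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that
$$\Big|\int_Ie^{\mathrm i\omega\vp}a\,ds\Big|\leq C\big(\omega\min_I\vp''\big)^{-1/2}\big(\|a\|_{L^\infty(I)}+\|a'\|_{L^1(I)}\big)$$
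on any interval $I$ where $\vp''>0$. Hence $\int\sigma_\omega(\dot x)\,ds=O(\omega^{-1/2})$ uniformly in $x$, and (b) follows.

By \eqref{eq:sigma}, $|\sigma_\omega|^2-2(n-1)$ is, up to $O(1/\omega)$, a finite sum of fixed smooth functions multiplied by $\cos(2\omega\vp_i)$ or by $\cos(\omega(\vp_i\pm\vp_j))$ with $i\neq j$. These phases have no critical points on the relevant supports. So $|\sigma_\omega|^2$ is bounded and converges to $2(n-1)$ weakly-$*$ in $L^\infty$.

The $L^2$-normalized first eigenfunctions $v_\omega$ of $\mc L$ are bounded in $H^1$, hence precompact in $L^2$. Therefore $\int|\sigma_\omega|^2v_\omega^2\to2(n-1)$, and the first eigenvalue is at least $n-1-o(1)$. It follows that $u_0$ exists for large $\omega$ and is bounded in $L^2$. By elliptic estimates it is bounded in $W^{2,p}$ for all $p<\infty$, hence precompact in $C^0$. Any limit solves $-\Delta_hu+(n-1)u=-2(n-1)$, so it equals $-2$. This proves (c).
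\end{proof}

From now on $\sigma$ is fixed, and constants may depend on it. Let $\nabla^s\sigma$ be the symmetric part of $\nabla\sigma$. We define symmetric tensors on $S$ by
$$B(y):=A(y)^2\,\sigma\otimes\sigma+2\Big(\int_{-\infty}^yA\Big)\nabla^s\sigma,$$
and we set, in the collar,
\begin{equation}\label{eq:metric}
g_\e:=dt^2+h_t,\qquad h_t:=f(t)^2h+\e^2B(t/\e).
\end{equation}
Since $B$ vanishes near $(-\infty,-3]$, this extends by $g_0$ to a smooth metric on $M_\e$ for small $\e$. We also extend $f$ smoothly past $t=0$, so that \eqref{eq:metric} makes sense for all small $|t|$.

With $y=t/\e$, the slices have second fundamental form $\II_t=\frac12\partial_th_t=\e W_\e(y)$, where
$$W_\e(y)=\e^{-1}(ff')(\e y)\,h+\tfrac12B'(y).$$
By (H2), $W_\e$ is smooth in all variables up to $\e=0$, and
\begin{equation}\label{eq:W}
W_0(y)=-y\,h+(AA')(y)\,\sigma\otimes\sigma+A(y)\,\nabla^s\sigma.
\end{equation}
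For any metric $dt^2+h_t$ and vectors $X,Y,Z$ tangent to a slice, the Riccati, Codazzi and Gauss equations read
\begin{equation}\label{eq:curv}
\begin{aligned}
R(X,\partial_t,\partial_t,X)&=-\tfrac12\partial_t^2h_t(X,X)+|\II_t(X,\cdot)|^2,\\
|R(X,Y,Z,\partial_t)|&=|(\nabla^{h_t}_X\II_t)(Y,Z)-(\nabla^{h_t}_Y\II_t)(X,Z)|,\\
R(X,Y,Y,X)&=R^{h_t}(X,Y,Y,X)-\II_t(X,X)\II_t(Y,Y)+\II_t(X,Y)^2.
\end{aligned}
\end{equation}
For $g_\e$, as $\e\to0$ and uniformly for bounded $y$, these three quantities converge respectively to
\begin{equation}\label{eq:limcurv}
-\partial_yW_0(y)(X,X),\qquad0,\qquad R^h(X,Y,Y,X).
\end{equation}
Together with \eqref{eq:metric}, this proves part (i) of the theorem. We turn to part (iii).

\begin{proposition}\label{pro:min}
For small $\e$, there is a smooth $u_\e:S\to(-\frac52,-\frac32)$ such that the graph $\{t=\e u_\e\}$ is minimal and strictly stable for $g_\e$.
\end{proposition}

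\begin{proof}
The metric induced on the graph $\{t=\e u\}$ is $h+\e^2Q$, where
$$Q=\e^{-2}\big(f(\e u)^2-1\big)h+B(u)+du\otimes du.$$
This is smooth in $(\e,x,u,du)$ up to $\e=0$. Hence the area of the graph equals $\mathrm{Area}(S,h)+\e^2\mc E_\e(u)$, where $\mc E_\e$ is the integral of a Lagrangian that is smooth up to $\e=0$. At $\e=0$ the Lagrangian is $\frac12\Tr_hQ$. Since $\Tr_h\nabla^s\sigma=\dv\sigma=0$, we obtain
$$\mc E_0(u)=\frac12\int_S\Big(|du|^2-(n-1)u^2+A(u)^2|\sigma|^2\Big).$$
If $|u+2|<1/2$, then $A(u)=u+1$, and the Euler--Lagrange operator of $\mc E_0$ is $\mc Lu+|\sigma|^2$. By Lemma \ref{lem:sigma}(c), it vanishes at $u_0$, and its derivative $\mc L:C^{2,1/2}(S)\to C^{0,1/2}(S)$ is invertible. The implicit function theorem gives critical points $u_\e$ of $\mc E_\e$ converging to $u_0$ in $C^{2,1/2}$. Their graphs are minimal, hence smooth.

The coefficients of the second variation of $\mc E_\e$ at $u_\e$ converge uniformly to those of $\int v\mc Lv$, which is coercive on $H^1(S)$. So this second variation is positive definite for small $\e$. At a closed minimal hypersurface, the second variation of area depends only on the normal part of the variation field. As $\partial_t$ is transverse to the graph, strict stability follows.
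\end{proof}

It remains to prove part (ii). Geodesics that cross $L_\e$ quickly are handled by the next lemma, which trades the extendibility of a geodesic for freedom to change the metric near its ends.

\begin{lemma}\label{lem:prolong}
Let $g$ and $g'$ be metrics with sectional curvatures $\sec_g\geq-K$ and $\sec_{g'}\leq K'$, where $K,K'\geq0$. Let $\gamma$ be a $g'$-geodesic defined on $[0,l]$, let $0\leq a<b\leq l$, and assume that $g=g'$ near $\gamma((a,b))$. Put $\ell_-=a$ and $\ell_+=l-b$. Suppose that $\gamma|_{[a,b]}$ extends to a $g$-geodesic on $[a-d_-,b+d_+]$ without conjugate points. Suppose also that, for each sign, either $\ell_\pm=d_\pm=0$, or both are positive and
\begin{equation}\label{eq:ends}
\frac1{d_\pm}+Kd_\pm\leq\frac1{\ell_\pm}-K'\ell_\pm.
\end{equation}
Then the endpoints of $\gamma$ are not conjugate.
\end{lemma}

\begin{proof}
Suppose that a Jacobi field $J\not\equiv0$ vanishes at $0$ and $l$. Its index form $I=\int\big(|\dot J|^2-R(J,\dot\gamma,\dot\gamma,J)\big)$ over $[0,l]$ is zero. If $\ell_+>0$, then
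$$\int_b^l|J|^2\leq\ell_+^2\int_b^l|\dot J|^2,\qquad|J(b)|^2\leq\ell_+\int_b^l|\dot J|^2.$$
Since $K'\ell_+^2<1$ by \eqref{eq:ends}, the interval $[b,l]$ contributes at least $(1/\ell_+-K'\ell_+)|J(b)|^2$ to $I$.

Replace this part of $\gamma$ by the $g$-geodesic on $[b,b+d_+]$. Replace $J$ there by the parallel transport of $J(b)$ multiplied by $1-(s-b)/d_+$. The new contribution is at most $(1/d_++Kd_+)|J(b)|^2$. Do the same at the other end. By \eqref{eq:ends}, we obtain a nonzero field along the extended $g$-geodesic that vanishes at its ends and has index form $\leq0$. This is impossible in the absence of conjugate points.
\end{proof}

\begin{proposition}\label{pro:simple}
For small $\e$, the manifold $(M_\e,g_\e)$ is simple.
\end{proposition}

\begin{proof}
The manifold $M_\e$ is a ball. Since $B'(-1)=0$, its boundary has $\II=(ff')(-\e)h>0$. Suppose, for contradiction, that along a sequence $\e\to0$ there are $g_\e$-geodesics $\gamma_\e$ in $M_\e$ with conjugate endpoints. By the curvature bound, their lengths are at least $\pi/\sqrt{C_0}$. By (H3), they meet $L_\e$.

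In the collar we write $\gamma_\e=(\e y_\e,x_\e)$. The geodesic equations are
\begin{equation}\label{eq:geo}
\ddot y=W_\e(y)(\dot x,\dot x),\qquad
\ddot x^i+\Gamma^i_{jk}(h_{\e y})\dot x^j\dot x^k=-2\e^2\dot y\,\big(h_{\e y}^{-1}W_\e(y)\dot x\big)^i.
\end{equation}
Let $v_\e$ be the minimum of $|\dot y_\e|$ over the parameters at which $\gamma_\e$ lies in $L_\e$. After passing to a subsequence, one of two cases occurs.
\medskip

\noindent{\em Case 1: $v_\e$ is bounded.}
Parametrize $\gamma_\e$ on an interval $I_\e$ so that the minimum is attained at $s=0$. Along a subsequence, $(y_\e,\dot y_\e,x_\e,\dot x_\e)(0)$ converges, and $|\dot x_\e(0)|_h\to1$. System \eqref{eq:geo} depends smoothly on $\e$ up to $\e=0$. At $\e=0$ it says that $x$ is a geodesic of $(S,h)$ and, by \eqref{eq:W}, that $y$ solves \eqref{eq:ode} with
$$m=\sigma(\dot x),\qquad\dot m=\nabla^s\sigma(\dot x,\dot x).$$
The limit solution $(y,x)$ exists on $\R$, because $\ddot y+y$ is bounded. So the solutions $(y_\e,x_\e)$ of \eqref{eq:geo}, continued beyond $I_\e$ if necessary, converge to it in $C^1$ on compact intervals.

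By Lemma \ref{lem:sigma}(b) and Lemma \ref{lem:ode}, there is no closed interval of length $\pi$ on which $y\leq-1$. Since $\gamma_\e$ stays in $M_\e$, it follows that, along a subsequence, $I_\e$ converges to a compact interval $I$ with
$$0<|I|<\pi,\qquad y\leq-1\ \text{ on }I.$$

In the coordinates $(t,x)$, the Christoffel symbols of $g_\e$ along $\gamma_\e$ converge to those of $dt^2+h$, and $\dot\gamma_\e\to(0,\dot x)$. We can thus choose parallel orthonormal frames along $\gamma_\e$ that converge to a frame made of $\partial_t$ and of $h$-parallel fields along $x$. By \eqref{eq:limcurv}, the matrices of $R(\cdot,\dot\gamma_\e)\dot\gamma_\e$ in these frames converge uniformly to the block diagonal matrix
$$\big(-\partial_yW_0(y)(\dot x,\dot x)\big)\oplus R^h(\cdot,\dot x)\dot x.$$
Take Jacobi fields along $\gamma_\e$ that vanish at both ends of $I_\e$ and have unit derivative at the left end. A subsequence converges to a nonzero solution $\xi\partial_t+J$ of the limit system, vanishing at both ends of $I$. Up to a shift of the parameter, $\xi$ solves \eqref{eq:lin}, so $\xi\equiv0$ by Lemma \ref{lem:ode}. The field $J$ is a Jacobi field of $(S,h)$ and $|I|<\pi$, so $J\equiv0$ by (H4). This is a contradiction.
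\medskip

\noindent{\em Case 2: $v_\e\to\infty$.}
Parametrize $\gamma_\e$ on $[0,l]$. If $\gamma_\e(s)\in L_\e$ and $\dot y_\e(s)>0$, then $y_\e$ keeps increasing and $\gamma_\e([s,l])\subset L_\e$. Likewise, if $\dot y_\e(s)<0$, then $\gamma_\e([0,s])\subset L_\e$. So $\gamma_\e^{-1}(L_\e)$ consists of at most two intervals, $[0,a]$ and $[b,l]$, each of length at most $2/v_\e$. We set $a=0$ or $b=l$ if the corresponding interval is absent. Since $l\geq\pi/\sqrt{C_0}$, we have $a<b$ for small $\e$, and $\gamma_\e|_{[a,b]}$ is a $g_0$-geodesic.

Suppose that $\ell_+=l-b>0$. Then $y_\e(b)=-3$, and $|\ddot y_\e|\leq C$ on $[b,l]$ by \eqref{eq:geo}. As $y_\e(l)\leq-1$, we get
$$0<\dot y_\e(b)\,\ell_+\leq2+C\ell_+^2.$$
Continue $\gamma_\e|_{[a,b]}$ as a $g_0$-geodesic for the time $d_+=\frac54\ell_+$. Its rescaled height $\tilde y$ also has bounded second derivative as long as $-4\leq\tilde y\leq0$. Therefore
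$$-3-o(1)\leq\tilde y\leq-3+\tfrac54\cdot2+o(1)<0\qquad\text{on }[b,b+d_+],$$
and the continuation stays in $M\setminus S$. We argue in the same way at $a$, with $d_-=\frac54a$. The extended geodesic has no conjugate points, by (H3). Condition \eqref{eq:ends} holds because $\ell_\pm\to0$ while the curvatures stay bounded. Lemma \ref{lem:prolong} gives a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The assumption $n\geq3$ enters only through Lemma \ref{lem:sigma}: on a circle, a divergence-free form cannot oscillate. The order of the choices matters too. The frequency $\omega$ is fixed first, and only then is $\e$ sent to zero. This is what separates the normal Jacobi equation from the tangential one in Case 1.
\end{remark}

\section{Perturbation of an arbitrary simple metric}

So far our only model for (H1)--(H4) is the hemisphere. We now show that every simple metric is close to a multiple of such a model. This gives the following result.

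\begin{theorem}\label{thm:dense}
Let $(M,g)$ be simple, of dimension $n\geq3$. Let $\mc U$ be a neighbourhood of $\partial M$ and let $\alpha\in(0,1)$. Then $g$ is the limit in $C^{0,\alpha}$ of smooth simple metrics that equal $g$ outside $\mc U$ and have a strictly stable minimal $(n-1)$-sphere in $\mc U$ enclosing $M\setminus\mc U$.
\end{theorem}

By Proposition \ref{pro:cons}, for these metrics a strictly mean convex foliation that starts at the boundary cannot leave $\mc U$. The theorem is false with $C^1$ in place of $C^{0,\alpha}$. Indeed, a thin collar of $\partial M$ carries a strictly convex function, which remains so for metrics $C^1$-close to $g$.

We change $g$ in two steps. Both rely on a consequence of Lemma \ref{lem:prolong}.

\begin{lemma}\label{lem:thin}
Let $(M,g)$ be simple. There is $\ell_0>0$ such that the following holds for $0<\ell\leq\ell_0$. Let $g'$ be a metric on $M$ with $\sec_{g'}\leq1/(2\ell^2)$, equal to $g$ outside a closed neighbourhood $N$ of $\partial M$. If $\gamma:[0,l]\to M$ is a $g'$-geodesic and $\gamma(s)\notin N$ for $\ell<s<l-\ell$, then the endpoints of $\gamma$ are not conjugate.
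\end{lemma}

\begin{proof}
Extend $g$ to a closed manifold containing $M$. Geodesic segments in $M$ have bounded length and no conjugate points. By compactness, there is $d>0$ such that they still have none when prolonged by $d$ at both ends. If $l\leq2\ell$, the curvature bound alone excludes conjugate points. Otherwise, apply Lemma \ref{lem:prolong} with $\ell_\pm=\ell$ and $d_\pm=d$. Condition \eqref{eq:ends} reads $1/d+Kd\leq1/(2\ell)$, which holds for small $\ell$.
\end{proof}

In the next two subsections, $h$ is the metric induced by $g$ on $S=\partial M$, and constants do not depend on the small parameter $\delta$.

\subsection{Conical collars}

The first step increases the second fundamental form of the boundary. Deformations of this type are familiar in the study of scalar curvature \cite{BH}; see also the collars in \cite{CEG}.

\begin{proposition}\label{pro:cone}
Let $(M,g)$ be simple, with $\II<h$ on $S$. Then $g$ is the limit in $C^{0,\alpha}$ of simple metrics that equal $g$ outside $\mc U$ and have the form $dr^2+r^2h$ near $S=\{r=1\}$, with $r\leq1$.
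\end{proposition}

\begin{proof}
Let $\tau$ be the distance to $S$, and write $g=d\tau^2+g_\tau$ for $\tau\leq\tau_0\leq1/4$. The slices have $\II_\tau=-\frac12\partial_\tau g_\tau$. Define smooth tensors $D_\tau$ by $g_\tau-(1-\tau)^2h=\tau D_\tau$. Then $D_0=2(h-\II_0)>0$. After decreasing $\tau_0$, we have $D_\tau>0$ and $\II_\tau\geq2c_1g_\tau$ for some $c_1>0$.

Let $\vartheta_0$ be smooth, concave and nondecreasing, equal to $\tau$ near $0$ and constant for $\tau\geq\delta^3$. Let $\vartheta_1$ be a fixed cutoff function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\delta$, the function $\vartheta(\tau)=\vartheta_0(\tau)\vartheta_1(\tau/\delta)$ satisfies
$$0\leq\vartheta\leq\delta^3,\qquad-C\delta^2\leq\vartheta'\leq1,\qquad\vartheta''\leq C\delta.$$
Set $g'=d\tau^2+g_\tau-\vartheta(\tau)D_\tau$. Near $S$ this has the required form, with $r=1-\tau$. As $\delta\to0$, it tends to $g$ uniformly and stays bounded in $C^1$, so it converges in $C^{0,\alpha}$.

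The slices of $g'$ have second fundamental form $\II_\tau+\frac12\vartheta'D_\tau+\frac12\vartheta\,\partial_\tau D_\tau$. Their principal curvatures are thus at least $c_1$ for small $\delta$. All terms in \eqref{eq:curv} are bounded, except for $\frac12\vartheta''D_\tau(X,X)$ in the first line, which is bounded above. Every $2$-plane has an orthonormal basis with one vector $X$ tangent to the slice, so $\sec_{g'}\leq C$.

Along a $g'$-geodesic in the collar, $\ddot\tau\leq-c_1(1-\dot\tau^2)$. Hence $\varrho=\tau-\tau^2\geq0$ satisfies $\ddot\varrho\leq-c_2<0$. Starting from a point where $\tau\leq\delta$, follow the geodesic in a direction in which $\dot\varrho\leq0$. It must end within the time $\ell=\sqrt{2\delta/c_2}$. For small $\delta$, Lemma \ref{lem:thin} with $N=\{\tau\leq\delta\}$ then applies to all $g'$-geodesics. So $g'$ is simple.
\end{proof}

\subsection{Totally geodesic boundary}

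The second step brings the second fundamental form down to zero. It adds large positive curvature, which we control with an explicit positive supersolution of the Jacobi equation.

\begin{proposition}\label{pro:flat}
Let $(M,g)$ be simple, $n\geq3$, with $g=dr^2+r^2h$ near $S=\{r=1\}$. Then $g$ is the limit in $C^{0,\alpha}$ of metrics that equal $g$ outside $\mc U$ and satisfy (H1)--(H4) after multiplication by a constant.
\end{proposition}

\begin{proof}
In the conical collar, $\rho=(1-r^2)/2$ satisfies $\nabla^2\rho=-g$ and $|\nabla\rho|^2=1-2\rho$. The curvature tensor of a cone vanishes when one argument is $\partial_r$. So there is $\Lambda>0$ with $\sec_g(u,v)\leq\Lambda|u^\top|^2$ for orthonormal $u,v$, where $u^\top$ is the part of $u$ orthogonal to $\partial_r$. Fix a conical collar $\mc C=\{0\leq\rho\leq\rho_0\}$ with $\rho_0\leq1/4$ and $\Lambda\rho_0\leq1/2$.

Let $\chi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. For $\delta\leq\rho_0/2$, set
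$$X(\rho):=\chi(\rho/\delta),\qquad\bar c(\rho):=1-\int_0^\rho(1-X),\qquad c:=\bar c(\rho)/\bar c(\delta).$$
On $[0,\rho_0]$ we have
\begin{equation}\label{eq:X}
1-\rho\leq\bar c\leq1,\qquad0\leq\rho X'\leq X,\qquad X\geq\rho/\rho_0\geq2\Lambda\rho.
\end{equation}
The function $c$ equals $1$ for $\rho\geq\delta$, and we extend it by $1$ to $M$. Define $g_0=c^{-2}g$. Since $|c-1|\leq C\delta$ and $|\nabla c|\leq C$, we have $g_0\to g$ in $C^{0,\alpha}$.

Hypothesis (H1) is clear. With $dt=dr/c$ and $t=0$ on $S$, we have $g_0=dt^2+\hat f(t)^2h$, where $\hat f=r/c$ and
$$\frac{d\hat f}{dt}=1+(1-2\rho)\frac{\bar c'}{\bar c}.$$
At $t=0$ this vanishes, and one more differentiation gives
$$-\hat f''(0)/\hat f(0)=c(0)^2\big(1+\chi'(0)/\delta\big)=:\kappa^2.$$
Thus $\kappa^2g_0$ satisfies (H2). Its boundary metric is $(1+\chi'(0)/\delta)h$, and $\chi'(0)\geq1$. For small $\delta$ this metric has sectional curvature at most $1$, which gives (H4).

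It remains to check (H3), which is invariant under scaling. For $g$-orthonormal $u,v$, the formulas for a conformal change are
\begin{align*}
\sec_{g_0}(u,v)&=c^2\sec_g(u,v)+c\big(\nabla^2c(u,u)+\nabla^2c(v,v)\big)-|\nabla c|^2,\\
\nabla_{g_0}^2\phi&=\nabla^2\phi+c^{-1}\big(dc\otimes d\phi+d\phi\otimes dc-\langle\nabla c,\nabla\phi\rangle g\big).
\end{align*}
For $\phi=\rho/c$ they give, in $\mc C$,
$$\nabla_{g_0}^2\phi(cv,cv)+\sec_{g_0}(u,v)\,\phi=-c+\rho\nabla^2c(u,u)-\langle\nabla c,\nabla\rho\rangle+c\rho\sec_g(u,v).$$
Since $\nabla^2\bar c=X'\,d\rho\otimes d\rho+(1-X)g$, the right-hand side multiplied by $\bar c(\delta)$ equals
$$-\bar c+(1-\rho)(1-X)+\rho X'(1-2\rho)\big(1-|u^\top|^2\big)+\bar c\rho\sec_g(u,v).$$
By \eqref{eq:X}, this is at most $|u^\top|^2\big(\Lambda\rho-(1-\rho)X\big)\leq0$.

Let $\gamma$ be a $g_0$-geodesic segment in $\mc C\setminus S$, and let $K(s)$ be the largest curvature of a plane containing $\dot\gamma(s)$. We have shown that $\phi>0$ and $\ddot\phi+K\phi\leq0$ along $\gamma$. For a nonzero field $J$ vanishing at the ends, the index form is then at least
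$$\int\big(|\dot J|^2-K|J|^2\big)\geq\int\phi^2\Big|\frac D{ds}\frac J\phi\Big|^2>0.$$
So $\gamma$ has no conjugate points.

Now let $\gamma$ have a point outside $\mc C$, and follow it from there in either direction. If it enters $\mc C$, it does so with $\dot\rho\leq0$, and $\ddot\rho=-1$ as long as $\rho\geq\delta$. It can thus reach $N=\{\rho\leq\delta\}$ only with $\dot\rho\leq-\sqrt{\rho_0}$. In $N$ we have $|\ddot\rho|\leq C$, because $\nabla c$ is bounded. For small $\delta$, the segment therefore ends within the time $\ell=2\delta/\sqrt{\rho_0}$. As $\sec_{g_0}\leq C/\delta\leq1/(2\ell^2)$, Lemma \ref{lem:thin} shows that the endpoints of $\gamma$ are not conjugate. This proves (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The statement is invariant under scaling, so we may assume that $\II<h$ on $S$. Propositions \ref{pro:cone} and \ref{pro:flat} give a metric $g_0$, equal to $g$ outside $\mc U$ and as close to $g$ in $C^{0,\alpha}$ as we wish, such that $\kappa^2g_0$ satisfies (H1)--(H4). Let $g_\e$ be the metrics obtained by applying Theorem \ref{thm:main} to $\kappa^2g_0$. Choose diffeomorphisms $\Psi_\e:M\to M_\e$ that act only on the variable $t$, equal the identity outside a fixed collar contained in $\mc U$, and converge smoothly to the identity. By Theorem \ref{thm:main}(i), $\kappa^{-2}\Psi_\e^*g_\e\to g_0$ in $C^1$. By parts (ii) and (iii), these metrics have the required properties for small $\e$.
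\end{proof}

\begin{remark}
Our minimal hypersurfaces are parallel to the boundary, so they are spheres. We do not know which other topological types occur as stable minimal hypersurfaces of simple manifolds. Nor do we know whether a conformally Euclidean simple metric can contain a closed minimal hypersurface. The traceless term $\nabla^s\sigma$ in \eqref{eq:W} is essential to our argument, and it does not come from a conformal change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABN} S.~Alexakis, T.~Balehowsky, A.~Nachman, Determining a Riemannian metric from minimal areas, \emph{Adv. Math.} 366 (2020), 107025.

\bibitem{ALLS} S.~Alvarez, T.~Lefeuvre, B.~Lowe, G.~A.~Smith, Foliated Plateau problems, surface Radon transforms, and boundary area rigidity in dimension three, arXiv:2609.29470.

\bibitem{Amar} S.~Amar, A simple manifold with no convex foliation in three dimensions and above, arXiv:2611.39351.

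\bibitem{BH} C.~B\"ar, B.~Hanke, Boundary conditions for scalar curvature, in \emph{Perspectives in Scalar Curvature}, Vol.~2, World Scientific, 2023.

\bibitem{BCPR} H.~Berestycki, I.~Capuzzo Dolcetta, A.~Porretta, L.~Rossi, Maximum Principle and generalized principal eigenvalue for degenerate elliptic operators, \emph{J. Math. Pures Appl.} 103 (2015).

\bibitem{BNV} H.~Berestycki, L.~Nirenberg, S.~R.~S.~Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} 47 (1994).

\bibitem{BGL} S.~Betel\'u, R.~Gulliver, W.~Littman, Boundary control of PDEs via curvature flows: the view from the boundary, II, \emph{Appl. Math. Optim.} 46 (2002).

\bibitem{CEG} D.~Chen, A.~Erchenko, A.~Gogolev, Riemannian Anosov extension and applications, \emph{J. \'Ec. polytech. Math.} 10 (2023); arXiv:2009.13665.

\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).

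\bibitem{Gromov} M.~Gromov, Plateau--Stein manifolds, \emph{Cent. Eur. J. Math.} 12 (2014).

\bibitem{Gulliver} R.~Gulliver, On the variety of manifolds without conjugate points, \emph{Trans. Amer. Math. Soc.} 210 (1975).

\bibitem{HL} F.~R.~Harvey, H.~B.~Lawson, $p$-convexity, $p$-plurisubharmonicity and the Levi problem, \emph{Indiana Univ. Math. J.} 62 (2013).

\bibitem{Jia} Jia, A simple metric that does not admit convex foliation, online draft, November 2026; described in \cite{Lam}.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Klingenberg} W.~Klingenberg, Riemannian manifolds with geodesic flow of Anosov type, \emph{Ann. of Math.} 99 (1974).

\bibitem{Lam} K.~Lam, Simple manifolds need not admit strictly convex foliations, arXiv:2611.39358.

\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.

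\bibitem{Michel} R.~Michel, Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques, \emph{Invent. Math.} 65 (1981).

\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).

\bibitem{PSU} G.~P.~Paternain, M.~Salo, G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{PSUZ} G.~P.~Paternain, M.~Salo, G.~Uhlmann, H.~Zhou, The geodesic X-ray transform with matrix weights, \emph{Amer. J. Math.} 141 (2019).

\bibitem{PU} L.~Pestov, G.~Uhlmann, Two dimensional compact simple Riemannian manifolds are boundary distance rigid, \emph{Ann. of Math.} 161 (2005).

\bibitem{SUV} P.~Stefanov, G.~Uhlmann, A.~Vasy, Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge, \emph{Ann. of Math.} 194 (2021).

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

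\end{thebibliography}

\end{document}
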